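\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\msc}{m_{\mathrm{sc}}}
\newcommand{\musc}{\mu_{\mathrm{sc}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\bc}{\mathbf{c}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
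\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The microscopic spectrum of nearly Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local eigenvalue statistics of $H+P$, where $H$ is a normalized $n\times n$ real or complex Wigner matrix and $P$ is an arbitrary deterministic matrix of bounded Frobenius norm. Nothing is assumed about the rank, normality, sign or spectrum of $P$, and the entries of $H$ may be discrete. At each bulk energy, the eigenvalues on the scale $n^{-1}$ behave like the zeros of an explicit random entire function which depends on $H$ only through its symmetry class. In the complex case we show that these zeros are determinantal, and we compute the kernel for every $P$. The possible limits are indexed by P\'olya frequency functions. The resonance process of Fyodorov and Khoruzhenko and the weak non-Hermiticity process of Fyodorov, Khoruzhenko and Sommers are two members of this family. As an application, we find, in the complex case, the asymptotic distribution of the distance from the eigenvalues to the real line.
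\end{abstract}

\maketitle

\section{Introduction and notation}

A Hermitian matrix has real eigenvalues, and a non-Hermitian perturbation pushes them into the complex plane. How far they are pushed is a classical problem of matrix perturbation theory. For an $n\times n$ matrix $A$, write $\lambda_1(A),\dots,\lambda_n(A)$ for its eigenvalues and $\|A\|_2$ for its Frobenius norm, and put $\Re A:=(A+A^*)/2$ and $\Im A:=(A-A^*)/2\ii$. The following bound is sharp.

\begin{theorem}[Kahan \cite{K}]
If $H$ is Hermitian and $P$ is arbitrary, then $\sum_j|\Im\lambda_j(H+P)|^2\le\|\Im P\|_2^2$.
\end{theorem}

Thus a perturbation of bounded Frobenius norm leaves a typical eigenvalue within $O(n^{-1/2})$ of the real line. O'Rourke and Wood \cite{OW} showed that much more is true when $H$ is random. Suppose $H$ is a normalized real Wigner matrix and $P$ has bounded rank, bounded norm and no eigenvalues near the unit circle. Then all but boundedly many eigenvalues of $H+P$ are within $n^{-1+\eps}$ of the real line \cite[Theorem 2.9]{OW}. On the other hand, it can happen that none of them is real \cite[Theorem 2.1]{OW}.

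These results single out $n^{-1}$ as the natural scale, but they do not describe the spectrum on that scale. Exact descriptions come from the physics literature. They concern Gaussian matrices $H$ and two kinds of perturbation: $\ii\Gamma$ with $\Gamma$ semidefinite of fixed rank, and a small independent Gaussian matrix. Simple perturbations fall outside both classes.

\begin{example}\label{ex:intro}
The matrix $te_1e_2^*$ has rank one, but it is nilpotent and its imaginary part is indefinite. The matrix $\ii tn^{-1/2}\diag(1,-1,1,-1,\dots)$ is deterministic and has full rank. Both have Frobenius norm $|t|$, and so does their sum up to a constant factor.
\end{example}

This leads to a precise form of \cite[Question 1.2]{OW}.

\begin{question}\label{q:main}
Let $H$ be a normalized Wigner matrix and let $\|P\|_2=O(1)$. What is the law of the eigenvalues of $H+P$ on the scale $n^{-1}$? Which features of $H$ and $P$ does it depend on?
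\end{question}

We answer Question \ref{q:main} throughout the bulk of the spectrum.

\subsection{Random matrix models}
Let $\beta\in\{1,2\}$. Put $\F=\R$ if $\beta=1$ and $\F=\C$ if $\beta=2$.

\begin{definition}[Wigner matrix]
Let $\xi$ and $\zeta$ be random variables with values in $\F$ and $\R$. A \emph{Wigner matrix} with atom variables $\xi,\zeta$ is a Hermitian matrix whose entries on and above the diagonal are independent, distributed as $\zeta$ on the diagonal and as $\xi$ above it.
\end{definition}

\begin{definition}[Condition {\bf C}]
The atom variables satisfy condition {\bf C} if they have mean zero and finite moments of all orders, $\E|\xi|^2=1$ and $\E\zeta^2=2/\beta$. When $\beta=2$ we also require $\Re\xi$ and $\Im\xi$ to be independent with equal variances.
\end{definition}

Gaussian atom variables give the GOE and the GUE. Throughout, $H=n^{-1/2}W_n$, where $W_n$ is an $n\times n$ Wigner matrix whose atom variables satisfy condition {\bf C}. We write $\musc$ for the semicircle law on $[-2,2]$ and $\msc(z):=\int(x-z)^{-1}d\musc(x)$. For $|E|<2$ we set
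\[
\kappa:=-E/2,\qquad h:=\tfrac12\sqrt{4-E^2},\qquad m:=\msc(E+\ii0)=\kappa+\ii h.
\]
Then $|m|=1$, and the density of $\musc$ at $E$ is $h/\pi$.

Let $\mathrm{Sine}_\beta$ denote the bulk limit of the GOE or GUE spectrum, scaled to have intensity $1/\pi$. We list its points $x_1,x_2,\dots$ in order of increasing modulus. The number of points in an interval of length $R\ge2$ has variance $O(\log R)$ \cite{Me}. Hence, almost surely,
\begin{equation}\label{eq:count}
\#\{j:\ 0\le\pm x_j\le R\}=R/\pi+O(R^{2/3})\qquad(R\to\infty).
\end{equation}

\subsection{Notation}
Asymptotic notation refers to $n\to\infty$, possibly along a subsequence. The letter $C$ denotes constants which may change from line to line. We write $\|A\|$ for the spectral norm, $\av A:=n^{-1}\tr A$, and
\[
\nn A:=\|A\|_2+|\tr A|.
\]
The relation $X\prec Y$ means that $\Prob(|X|>n^\eps Y)\le n^{-D}$ for all fixed $\eps,D>0$ and all large $n$. The symbols $\se_j$ denote independent exponential variables of mean one. Point processes carry the vague topology.

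\section{Main results}

\subsection{Universality of the local statistics}
Given an $n\times n$ matrix $P$ and $|E|<2$, we study the point process
\[
\cX_n(P,E):=\sum_{j=1}^n\delta_{nh(\lambda_j(H+P)-E)}
\]
in the complex plane. We first describe the object which approximates it.

Let $P$ be a complex $r\times r$ matrix. Let $(x_j)$ be the $\mathrm{Sine}_\beta$ process, and let $g_1,g_2,\dots$ be independent standard Gaussian vectors in $\F^r$, independent of $(x_j)$. Define
\[
\Theta(w):=\lim_{R\to\infty}\prod_{|x_j|\le R}\Big(1-\frac w{x_j}\Big),\qquad
Q(w):=\lim_{R\to\infty}\sum_{|x_j|\le R}\frac{g_jg_j^*}{x_j-w}.
\]
Both limits exist almost surely, by \eqref{eq:count} and martingale convergence. The function $\Theta$ is the stochastic zeta function of \cite{CNN,VV}, and scalar series like $Q$ are studied in \cite{AW}. The residues of $Q$ have rank one, so
\begin{equation}\label{eq:limit}
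w\longmapsto\Theta(w)\det\big(I+P(\kappa I+hQ(w))\big)
\end{equation}
is entire. We will see that it is almost surely not the zero function. Let $\cL_\beta(P,E)$ be the point process of its zeros, counted with multiplicity.

\begin{theorem}[Universality]\label{thm:univ}
Assume condition {\bf C}, and fix $K,\delta>0$. Let $f:\C\to\R$ be continuous with compact support, and let $F:\R\to\R$ be bounded and continuous. Then
\[
\lim_{n\to\infty}\ \sup_{P,E}\ \Big|\E F\Big(\int f\,d\cX_n(P,E)\Big)-\E F\Big(\int f\,d\cL_\beta(P,E)\Big)\Big|=0,
\]
where the supremum is over all $|E|\le2-\delta$ and all complex $n\times n$ matrices $P$ with $\nn P\le K$.
\end{theorem}

\begin{remark}
The bound on the trace is only a normalization. If $\|P\|_2\le K$, then $\nn{P-\av PI}\le K$, and subtracting $\av PI$ translates the spectrum. Thus the theorem covers every perturbation of bounded Frobenius norm. Since it is uniform in $P$, it also applies to random $P$ independent of $H$, provided $\nn P$ is tight.
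\end{remark}

For $P=0$, Theorem \ref{thm:univ} is the fixed energy universality theorem of \cite{BEYY}, which we use. For Gaussian $H$ and semidefinite $\Im P$ of fixed rank, with $\Re P=0$, the eigenvalues model the resonances of a chaotic scattering system. Their statistics were computed in \cite{FS,FK,SFT}; see the surveys \cite{FS2,FSa}. Rigorous work in rank one includes exact joint densities \cite{Ko} and the emergence of the outlier \cite{DE,FKP}; see also \cite{DR}. The regime of weak non-Hermiticity was introduced in \cite{FKS}. Its universality was proved for certain trace ensembles in \cite{ACV}, and by Osman \cite{Os} for $H+\ii tn^{-1/2}H'$, where $H,H'$ are independent complex Wigner matrices with smooth entry distributions. To our knowledge, the local statistics for a general $P$ had not been identified even for the GUE.

\subsection{The limit law in the complex case}
For an $r\times r$ matrix $P$, let $\alpha_1,\dots,\alpha_r$ be the eigenvalues of
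\begin{equation}\label{eq:alpha}
\sqrt{4-E^2}\;\big(I-E\Re P+PP^*\big)^{-1}\Im P.
\end{equation}
They are real and lie in $[-1,1]$; see \eqref{eq:AB}. Define
\[
\Psi(s):=\prod_j(1+\alpha_js),\qquad \nu:=\text{the law of }\tfrac12\sum_j\alpha_j\se_j,
\]
so that $\int e^{-2sy}\nu(dy)=1/\Psi(s)$ for $|s|<1$.

\begin{theorem}[Determinantal formula]\label{thm:det}
For every square matrix $P$ and every $|E|<2$, the process $\cL_2(P,E)$ is determinantal with kernel
\begin{equation}\label{eq:kernel}
\mathcal K(w,w')=\frac1{2\pi}\int_{-1}^1e^{\ii s(w-\overline{w'})}\,\Psi(s)\,ds
\end{equation}
with respect to the measure $dx\,\nu(dy)$, where $w=x+\ii y$.
\end{theorem}

In other words, however far $P$ is from normal, the local statistics see only the eigenvalues of the matrix \eqref{eq:alpha}.

\begin{example}
If $P$ is Hermitian, then $\nu=\delta_0$ and \eqref{eq:kernel} is the sine kernel. If $P=\ii\Gamma$ with $\Gamma$ Hermitian, then $\alpha_j=2h\gamma_j/(1+\gamma_j^2)$, where $\gamma_j$ are the eigenvalues of $\Gamma$. For semidefinite $\Gamma$ of fixed rank this gives the kernel of \cite{FK}. For the nilpotent matrix in Example \ref{ex:intro}, the nonzero parameters are $\pm ht/\sqrt{1+h^2t^2}$, and $\nu$ is a two-sided exponential law. For the diagonal matrix in that example, $\nu$ is asymptotically Gaussian and we obtain the kernel of \cite{FKS}, although the perturbation is not random.
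\end{example}

Together the two theorems classify the possible limits.

\begin{corollary}[Classification]\label{cor:class}
Assume condition {\bf C} with $\beta=2$. Let $\nn{P_n}\le K$ and $|E_n|\le2-\delta$. The sequence $\cX_n(P_n,E_n)$ is tight. Each of its limit points is determinantal with kernel \eqref{eq:kernel} with respect to $dx\,\nu(dy)$, where
\begin{equation}\label{eq:LP}
\Psi(s)=e^{bs-\sigma^2s^2/2}\prod_{j\ge1}(1+\alpha_js)e^{-\alpha_js},\qquad\int e^{-2sy}\nu(dy)=\frac1{\Psi(s)}\quad(|s|<1),
\end{equation}
for some $b\in\R$, $\sigma\ge0$ and $\alpha_j\in[-1,1]$ with $\sum_j\alpha_j^2<\infty$. Conversely, every such process is the limit for some choice of $P_n$, which can be taken diagonal with $E_n=0$.
\end{corollary}

By Schoenberg's theorem \cite{Sch}, the measures $\nu$ in \eqref{eq:LP} are exactly the point masses and the P\'olya frequency densities whose Laplace transform converges on $(-2,2)$.

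\subsection{Distance to the real line}
Theorem \ref{thm:det} also gives the distribution of the imaginary part of a typical eigenvalue.

\begin{corollary}\label{cor:dist}
Assume condition {\bf C} with $\beta=2$, and let $\nn{P_n}\le K$. Let $E$ have law $\musc$, let $s$ be uniform on $[-1,1]$, and let $E,s,\se_1,\se_2,\dots$ be independent. Let $\alpha_j$ be the eigenvalues of \eqref{eq:alpha} with $P=P_n$. Then, for every bounded continuous $f:\R^2\to\R$,
\[
\frac1n\sum_{j=1}^nf\big(\Re\lambda_j,\,n\Im\lambda_j\big)-\E f\Big(E,\ \frac1{\sqrt{4-E^2}}\sum_{j=1}^n\frac{\alpha_j\se_j}{1+s\alpha_j}\Big)\longrightarrow0
\]
in probability, where $\lambda_j=\lambda_j(H+P_n)$.
\end{corollary}

In particular, all but $\eps n$ eigenvalues lie within $C_\eps/n$ of the real line with probability tending to one, where Kahan's bound gives $C_\eps/\sqrt n$. For $\beta=1$ we describe the limit by \eqref{eq:limit} only, and we do not obtain a formula for its correlation functions.

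\subsection{Outline}
The spectrum of $H+P$ is governed by $\det(I+P(H-z)^{-1})$. When $P$ has unbounded rank this does not reduce to a determinant of fixed size, and the contribution of distant eigenvalues of $H$ converges only conditionally. Section \ref{sec:arrays} shows that exchangeability of the eigenvectors is enough to control such a determinant, with no loss in $n$. Section \ref{sec:resolvent} collects resolvent estimates, which rest on the local law of Cipolloni, Erd\H os and Schr\"oder \cite{CES}. In Section \ref{sec:gauss} we treat matrices with a small Gaussian component, whose eigenvectors near $E$ can be made exchangeable. Section \ref{sec:univ} removes that component and proves Theorem \ref{thm:univ}. Theorem \ref{thm:det} is proved in Section \ref{sec:det} and the corollaries in Section \ref{sec:cor}. Two computations are deferred to the appendices.

\section{Determinants of exchangeable arrays}\label{sec:arrays}

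Let $\cB:=\ell^{3/2}\oplus\C$, with norm $\|(c,\sigma)\|:=\|c\|_{3/2}+|\sigma|$. We identify a finitely supported sequence $c$ with $(c,\sum_jc_j)\in\cB$. Such sequences are dense in $\cB$, because $N$ entries equal to $\sigma/N$ have sum $\sigma$ and $\ell^{3/2}$ norm $|\sigma|N^{-1/3}$.

Let $X=(X_{ij})_{i,j\le L}$ be a random array, with $L\le\infty$, and write $X_S$ for its principal submatrix indexed by $S$. We call $X$ \emph{$A$-admissible} if its law is invariant under simultaneous finite permutations of rows and columns, and $\E|\det X_S|^2\le(Ak)^k$ whenever $|S|=k$. For $c$ finitely supported in the index set of $X$, put $c_S:=\prod_{j\in S}c_j$ and
\[
Z_X(c):=\det(I+X\diag(c))=\sum_Sc_S\det X_S.
\]

\begin{lemma}\label{lem:exch}
If $X$ is $A$-admissible and $\|c\|,\|c'\|\le R$, then
\[
\|Z_X(c)\|_{L^2}\le C,\qquad\|Z_X(c)-Z_X(c')\|_{L^2}\le C\|c-c'\|,
\]
where $C$ depends only on $A$ and $R$.
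\end{lemma}
\begin{proof}
Let $Z_k:=\sum_{|S|=k}c_S\det X_S$. For $|S|=|S'|=k$, the expectation of $\det X_S\,\overline{\det X_{S'}}$ depends only on $|S\cap S'|$, and its modulus is at most $(Ak)^k$. Moreover, the sum of $c_S\overline{c_{S'}}$ over the pairs with $|S\cap S'|=j$ is the coefficient of $a^{k-j}b^{k-j}u^j$ in
\[
\prod_i\big(1+ac_i+b\overline{c_i}+u|c_i|^2\big).
\]
For all $p,q\in\C$ we have $\log|1+p+q|\le\Re p+C|p|^{3/2}+C|q|^{3/4}$, as one checks separately for $|q|\le1$ and $|q|>1$. Since $|\sum c_i|\le R$ and $\sum|c_i|^{3/2}\le R^{3/2}$, the product has modulus at most $e^{Ck}$ when $|a|=|b|=k^{2/3}$ and $|u|=k^{4/3}$. By Cauchy's estimate, the coefficient is at most $e^{Ck}k^{-4k/3}$. Hence
\[
\E|Z_k|^2\le(k+1)(Ak)^ke^{Ck}k^{-4k/3}\le C^kk^{-k/3},
\]
and summing over $k$ gives the first bound. The second follows from the first, with $R+1$ in place of $R$, by Cauchy's estimate for the $L^2$-valued polynomial $t\mapsto Z_X(c+t(c'-c))$.
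\end{proof}

When $L=\infty$, Lemma \ref{lem:exch} extends $Z_X$ to a locally Lipschitz map from $\cB$ to $L^2$. This also defines $Z_X(\bc)$ for random $\bc\in\cB$ independent of $X$.

We need two kinds of arrays, familiar from \cite{OV}. Let $B$ be a complex $L\times L$ matrix. Let $\Gamma$ be an $L\times\infty$ matrix of independent standard Gaussians in $\F$, and let $V$ be Haar distributed on $O(L)$ if $\beta=1$ and on $U(L)$ if $\beta=2$. Put
\[
X^{\mathrm G}(B):=\Gamma^*B\Gamma,\qquad X^{\mathrm H}(B):=LV^*BV.
\]
A \emph{word} in $B$ is a nonempty product of the factors $B,B^*$ and, when $\beta=1$, also $B^{\mathrm T},\overline B$. We say that $B_n$ \emph{converges in words} if the trace of each word in $B_n$ converges. Any sequence with $\nn{B_n}\le K$ has a subsequence which converges in words.

\begin{lemma}\label{lem:arrays}
Suppose all matrices below satisfy $\nn\cdot\le K$.
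\begin{enumerate}[(i)]
\item $X^{\mathrm G}(B)$ and $X^{\mathrm H}(B)$ are $A$-admissible, with $A$ depending only on $K$.
\item If $\|c\|\le R$, then $\|Z_{X^{\mathrm H}(B)}(c)-Z_{X^{\mathrm H}(B')}(c)\|_{L^2}\le C\nn{B-B'}$.
\item If $B_n$ converges in words, then $X^{\mathrm G}(B_n)$ converges in finite-dimensional distributions to an infinite admissible array $X$, whose law depends only on the limiting traces. Suppose also that $B_n$ has size $L_n\to\infty$, and that for $1\le a\le p$ the sequences $c^a_n$ are supported in $\{1,\dots,L_n\}$ and converge in $\cB$ to $\bc^a$. Then $(Z_{X^{\mathrm H}(B_n)}(c_n^a))_a$ converges in distribution to $(Z_X(\bc^a))_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma_k$ consist of the first $k$ columns of $\Gamma$, and let $\Gamma_k'$ be an independent copy. Then $\Gamma_k^*B\Gamma_k-(\tr B)I$ is the conditional expectation of $\Gamma_k^*B\Gamma_k-\Gamma_k'^*B\Gamma_k'$ given $\Gamma_k$. After rotating the pair $(\Gamma_k,\Gamma_k')$ by $\pi/4$, we see that this difference has the law of $\Gamma_k^*B\Gamma_k'+\Gamma_k'^*B\Gamma_k$. For a fixed matrix $M$, Gaussian concentration bounds the $L^p$ norm of $\|M\Gamma_k\|_2$ by $C\sqrt{k+p}\,\|M\|_2$. Applying this twice gives
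\begin{equation}\label{eq:Lp}
\big\|\,\|\Gamma_k^*B\Gamma_k\|_2\big\|_{L^p}\le CK(k+p).
\end{equation}
Since $|\det M|^2\le(\|M\|_2^2/k)^k$ for $k\times k$ matrices, the case $p=2k$ proves (i) for $X^{\mathrm G}$. The first $k$ columns of $V$ can be realized as $V_k=\Gamma_k(\Gamma_k^*\Gamma_k)^{-1/2}$, which is independent of $\Gamma_k^*\Gamma_k$. We have
\[
\det(\Gamma_k^*B\Gamma_k)=\det(V_k^*BV_k)\det(\Gamma_k^*\Gamma_k),\qquad\E\det(\Gamma_k^*\Gamma_k)=\frac{L!}{(L-k)!}\ge\Big(\frac Le\Big)^k,
\]
and (i) follows for $X^{\mathrm H}$. Part (ii) follows from (i) and Lemma \ref{lem:exch} by Cauchy's estimate in $B$.

By Wick's formula, each mixed moment of the entries of $X^{\mathrm G}(B)$ and their conjugates is a fixed polynomial in the traces of words in $B$. By \eqref{eq:Lp}, the limiting moments determine a law, and the limit is admissible by Fatou's lemma. Since $\Gamma_k^*\Gamma_k/L_n\to I$, the arrays $X^{\mathrm H}(B_n)$ have the same limit. The last claim is now clear for fixed finitely supported sequences, and Lemma \ref{lem:exch} extends it to the general case.
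\end{proof}

The element of $\cB$ which arises in the limit is
\begin{equation}\label{eq:cw}
\bc(w):=\bigg(\Big(\frac h{x_j-w}\Big)_j,\ \ \kappa+\lim_{R\to\infty}\sum_{|x_j|\le R}\frac h{x_j-w}\bigg),\qquad w\notin\R,
\end{equation}
where $(x_j)$ is the $\mathrm{Sine}_\beta$ process.

\begin{lemma}\label{lem:nonzero}
Let $X$ be an infinite admissible array independent of $(x_j)$, and let $w\notin\R$. Then $Z_X(\bc(w))\ne0$ almost surely. If $X=X^{\mathrm G}(P)$, then $Z_X(\bc(w))=\det(I+P(\kappa I+hQ(w)))$.
\end{lemma}
\begin{proof}
Let $\Lambda:=[-M,e^{\pi\kappa/h}M]$. By exchangeability we may relabel the points so that those in $\Lambda$ come first. Write $\bc(w)=\bc^{\mathrm{out}}+t$, where $t$ is the finitely supported sequence with entries $t_j=h/(x_j-w)$ for $x_j\in\Lambda$. The right endpoint of $\Lambda$ was chosen so that, by \eqref{eq:count}, $\bc^{\mathrm{out}}\to0$ in $\cB$ as $M\to\infty$. Therefore $Z_X(\bc^{\mathrm{out}})\to1$ in probability.

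Condition on $X$, on the points outside $\Lambda$ and on the number of points inside. Then $Z_X(\bc^{\mathrm{out}}+t)$ is a limit of polynomials which are affine in each $t_j$, so it is such a polynomial. Its constant term is $Z_X(\bc^{\mathrm{out}})$. The conditional law of the points in $\Lambda$ is absolutely continuous, by the DLR equations for $\mathrm{Sine}_\beta$ \cite[Theorem 1.1]{DHLM}. A nonzero polynomial in the variables $h/(x_j-w)$ vanishes only on a null set. Hence $\Prob(Z_X(\bc(w))=0)\le\Prob(Z_X(\bc^{\mathrm{out}})=0)$, which tends to zero.

For the second claim, approximate $\bc(w)$ by the sequence $c$ consisting of its first $N$ entries followed by $N$ entries equal to $\kappa/N$. Then $Z_X(c)=\det(I+P\sum_jc_jg_jg_j^*)$, where the $g_j$ are the columns of $\Gamma$. The sum tends to $hQ(w)+\kappa I$ by the law of large numbers.
\end{proof}

\section{Resolvent estimates}\label{sec:resolvent}

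From now on $K$ and $\delta$ are fixed, $|E|\le2-\delta$, and all estimates are uniform in $E$. We allow the atom variables to depend on $n$, with uniformly bounded moments. Put $G(z):=(H-z)^{-1}$ and $m_n(z):=\av{G(z)}$. We use the following two known results.

\begin{theorem}[Local laws; Theorems 2.1, 2.2 and 2.6 from \cite{CES}]\label{thm:ces}
Fix $\eps>0$ and $k\ge1$. Let $\eta\ge n^{-1+\eps}$, and let $z,z_1,\dots,z_k$ have real parts in $[-2+\delta/2,2-\delta/2]$ and imaginary parts of modulus in $[\eta,2]$. For deterministic unit vectors $v,v'$ and deterministic traceless matrices $A_i$,
\begin{gather}
m_n(z)-\msc(z)\prec(n\eta)^{-1},\qquad v^*(G(z)-\msc(z))v'\prec(n\eta)^{-1/2},\label{eq:ll}\\
\tr\big(G(z_1)A_1\cdots G(z_k)A_k\big)-\tr(A_1\cdots A_k)\prod_i\msc(z_i)\prec\frac{\prod_i\|A_i\|_2}{\sqrt{n\eta}}.\label{eq:multi}
\end{gather}
Moreover, $u^*A_1u\prec\|A_1\|_2/n$ for the unit eigenvectors $u$ of $H$ with eigenvalue in $[-2+\delta/2,2-\delta/2]$.
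\end{theorem}

\begin{theorem}[Fixed energy universality; Theorem 2.2 from \cite{BEYY}]\label{thm:beyy}
The point process $\{nh(\lambda_j(H)-E)\}$ converges in distribution to $\mathrm{Sine}_\beta$, uniformly for $|E|\le2-\delta$.
\end{theorem}

The normalization of \cite{BEYY} differs from ours by a factor $1+O(1/n)$, which is harmless by the uniformity in $E$. By a net argument, \eqref{eq:ll} and \eqref{eq:multi} hold simultaneously for all spectral parameters. We work on the event $\|H\|\le3$, whose complement has probability $O(n^{-D})$ for every $D$ \cite{EYY}.

We also use two standard devices. First, for any Hermitian matrix, let $g(\eta)$ be the maximum of $1$ and the moduli of the entries of its resolvent at $E+\ii\eta$. Then \cite[Lemma 2.1]{BKY}
\begin{equation}\label{eq:mono}
g(\eta/M)\le Mg(\eta)\qquad(M\ge1).
\end{equation}
Second, write $H=\sum_\iota\xi_\iota\sE_\iota$. Here the $\xi_\iota$ are $O(n^2)$ independent real variables with mean zero and variance one, and each $\sE_\iota$ has at most two nonzero entries, of size $O(n^{-1/2})$. Taylor expansion gives
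\begin{equation}\label{eq:stein}
|\E\,\xi_\iota\phi(\xi_\iota)-\E\,\phi'(\xi_\iota)|\le C\,\E\Big[(1+|\xi_\iota|^3)\sup_{|t|\le|\xi_\iota|}|\phi''(t)|\Big].
\end{equation}
If the entries of a resolvent are $\prec1$, they remain so when one $\xi_\iota$ is replaced by any $t$ with $|t|\le|\xi_\iota|$, by the resolvent expansion.

The first bound in \eqref{eq:ll} loses a factor $n^\eps$, which we cannot afford on the scale $n^{-1}$. The following loop equation estimate avoids this loss; compare \cite{BH}. It is proved in Appendix \ref{app:loop}.

\begin{lemma}\label{lem:loop}
Let $|\Re z|\le2-\delta/2$ and $\eta:=\Im z\in[n^{-1},1]$. Then, for every $\eps>0$ and large $n$,
\[
\E|m_n(z)-\msc(z)|^2\le\frac C{(n\eta)^2}+n^{-1/3},\qquad|\E m_n(z)-\msc(z)|\le\frac{n^\eps}{(n\eta)^2}+n^{-1/2+\eps}.
\]
\end{lemma}

Next we extend \eqref{eq:multi} to functions with jumps. Fix $0<\tau\le1/50$ and put $\ell:=n^\tau$ and $\eta_0:=\ell/n$. For $|u|\le2$ and $\eta\le1/2$ let
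\[
\omega_{u,\eta}(x):=\int_\eta^1\Im\frac1{x-u-\ii t}\,\frac{dt}t,\qquad\omega:=\omega_{E,\eta_0}.
\]
On $[-3,3]$, the function $\omega_{u,\eta}(x)$ is comparable to $(|x-u|+\eta)^{-1}$. A \emph{bump} is a function $g$ on $[-3,3]$ with $|g|\le C\eta_0\omega^2$ and total variation at most $C/\eta_0$. A deterministic function is \emph{regular} if it is a linear combination, with bounded coefficients, of $1$, $\omega$, $(x-E\pm\ii\eta_0)^{-1}$ and a bump. Regular functions are $O(\omega)$. Inside matrix expressions we write $f$ for $f(H)$.

\begin{lemma}\label{lem:meso}
Fix $k\ge1$. If $f_1,\dots,f_k$ are regular and the $A_i$ are deterministic with $\nn{A_i}\le C$, then
\begin{equation}\label{eq:meso}
\tr(f_1A_1\cdots f_kA_k)-\tr(A_1\cdots A_k)\prod_i\int f_i\,d\musc\prec\ell^{-1/4}.
\end{equation}
\end{lemma}
\begin{proof}
Put $\eta_1:=\ell^{1/2}/n$ and $\mathcal D:=\{z:|\Re z-E|\le\delta/2,\ \eta_1\le|\Im z|\le1\}$. Say that $\phi$ has \emph{weight} $\mu$ if $|\phi(x)|\le\int\Im(x-z)^{-1}d\pi(z)$ on $[-3,3]$, for a positive measure $\pi$ of mass $\mu$ on the upper half of $\mathcal D$. The functions $\omega_{u,\eta_1}$ with $|u-E|\le\delta/2$ have weight $O(\log n)$, and hence so do the functions $(x-z)^{-1}$ with $z\in\mathcal D$. If $\phi,\phi'$ have weights $\mu,\mu'$, then
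\begin{equation}\label{eq:weight}
\big\||\phi|^{1/2}A|\phi'|^{1/2}\big\|_2^2=\tr(|\phi|A|\phi'|A^*)\prec\mu\mu'
\end{equation}
whenever $\nn A\le C$. Indeed, for traceless $A$ this follows from \eqref{eq:multi} with $k=2$. For $A=aI$ with $|a|\le C/n$, the first bound in \eqref{eq:ll} gives the better estimate $\mu\mu'/(n\eta_1)$. For $k\ge2$ we also have, with cyclic indices,
\begin{equation}\label{eq:holder}
|\tr(\phi_1A_1\cdots\phi_kA_k)|\le\prod_i\big\||\phi_i|^{1/2}A_i|\phi_{i+1}|^{1/2}\big\|_2.
\end{equation}

Suppose first that $f_i=(x-z_i)^{-1}$ with $z_i\in\mathcal D$. Removing the scalar parts of the $A_i$ changes the left side of \eqref{eq:meso} by $\prec(n\eta_1)^{-1/2}=\ell^{-1/4}$. This follows from \eqref{eq:holder} if $k\ge2$, and from \eqref{eq:ll} if $k=1$. So \eqref{eq:multi} proves \eqref{eq:meso} in this case. By integration, \eqref{eq:meso} holds for mixtures of such functions against measures of total variation $O(\log n)$. This includes $\omega$.

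Let $g$ be a bump, and let $\tilde g$ be the Poisson integral at height $\eta_1$ of $g\mathbf 1_{|x-E|\le\delta/4}$. Since $\int|g|=O(1)$, the function $\tilde g$ is such a mixture. If $\pi$ is the variation measure of $g\mathbf 1_{|x-E|\le\delta/4}$, then
\[
|g-\tilde g|\le C\eta_0+C\eta_1\int\omega_{u,\eta_1}\,d\pi(u).
\]
Thus $g-\tilde g$ has weight $O(\ell^{-1/2}\log n)$, and the same bound holds for $\int|g-\tilde g|\,d\musc$. For $k\ge2$, the bounds \eqref{eq:weight} and \eqref{eq:holder} therefore let us replace each bump $g$ by $\tilde g$. For $k=1$, note that $|g-\tilde g|\le C\eta_0$ when $|x-E|\ge\delta/2$. Expanding the trace in an eigenbasis of $H$ and using the last part of Theorem \ref{thm:ces}, we get
\[
\tr((g-\tilde g)A_1)\prec\av{|g-\tilde g|}+\eta_0\sqrt n\prec\ell^{-1/2}.
\]
Finally, if some $f_i$ is constant, we merge the two neighboring matrices, using $\nn{AA'}\le2\|A\|_2\|A'\|_2$.
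\end{proof}

\begin{corollary}\label{cor:neumann}
Let $T$ be deterministic with $\nn T\le C$, and let $f$ be regular with $\int f\,d\musc=O(\ell^{-1/4})$. Put $\sK:=\omega^{1/2}Tf\omega^{-1/2}$. Then
\begin{gather*}
\|\omega^{1/2}T\omega^{1/2}\|_2+\|\sK\|_2+\|(I+\sK)^{-1}\|\prec1,\\
\|\omega^{1/2}TfT\omega^{1/2}\|_2+\|\sK^2\|_2\prec\ell^{-1/8}.
\end{gather*}
The same holds for $2\times2$ block matrices $T$ and block diagonal $f$ whose blocks satisfy these hypotheses.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:meso} to $\tr(\omega T\omega T^*)$ and to $\tr(\omega TfT\omega T^*\bar fT^*)$, blockwise if necessary. The bounds on $\sK$ and $\sK^2$ follow because $f/\omega$ is bounded. Finally, $(I+\sK)^{-1}=(I-\sK)(I-\sK^2)^{-1}$.
\end{proof}

\section{Matrices with a small Gaussian component}\label{sec:gauss}

Let $\cG$ be $n^{-1/2}$ times an independent GOE or GUE matrix, according to $\beta$. Define
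\[
H_t:=e^{-t/2}H+\sqrt{1-e^{-t}}\,\cG,\qquad\widehat H:=H_{t_0},\qquad\gamma:=1-e^{-t_0}:=n^{-3/4}.
\]
Section \ref{sec:resolvent} applies uniformly to the matrices $H_t$. Put $z(w):=E+w/(nh)$, and consider the entire function
\begin{equation}\label{eq:Xi}
\Xi_n(w):=\frac{\det(H+P-z(w))}{\det(H-z(\ii))},
\end{equation}
whose zeros form $\cX_n(P,E)$. This section proves the following.

\begin{lemma}\label{lem:gauss}
Let $\nn{P_n}\le K$ and $E_n\to E$, with $|E_n|\le2-\delta$. Suppose $P_n$ converges in words, and let $X$ be the limit of $X^{\mathrm G}(P_n)$, taken independent of the $\mathrm{Sine}_\beta$ process. Define $\Xi_n$ using $\widehat H$, $P_n$ and $E_n$. Then the finite-dimensional distributions of $\Xi_n$ on $\C\setminus\R$ converge to those of
\[
\Xi(w):=e^{\kappa(\ii-w)/h}\,\frac{\Theta(w)}{\Theta(\ii)}\,Z_X(\bc(w)).
\]
\end{lemma}

Take $\tau=1/50$ and $J:=[E-\eta_0,E+\eta_0]$. Let $L$ be the number of eigenvalues of $\widehat H$ in $J$. Let $\Lambda$ be the diagonal matrix of these eigenvalues, ordered by distance from $E$, and let $U$ be an $n\times L$ matrix over $\F$ of corresponding orthonormal eigenvectors. Given $\widehat H$, let $V$ be Haar distributed on $O(L)$ or $U(L)$, and put
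\[
\widetilde H:=\widehat H+U(V\Lambda V^*-\Lambda)U^*.
\]
Thus $\widetilde H$ has the same eigenvalues as $\widehat H$, but its eigenvectors in the window $J$ have been randomly rotated.

\begin{lemma}\label{lem:rotate}
The total variation distance between the laws of $\widetilde H$ and $\widehat H$ tends to zero.
\end{lemma}

We prove Lemma \ref{lem:rotate} in Appendix \ref{app:rotate}. It takes the place of the eigenvector moment flow of \cite{BY,MY}, which describes finitely many projections of finitely many eigenvectors.

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
We drop the index from $P_n$ and $E_n$. All functions and eigenvalues $\lambda_j$ refer to $\widehat H$, and $w$ ranges over a fixed finite subset of $\C\setminus\R$. By Lemma \ref{lem:rotate}, we may define $\Xi_n$ using $\widetilde H$. Then
\begin{equation}\label{eq:factor}
\Xi_n(w)=\prod_{j=1}^n\frac{x_j^n-w}{x_j^n-\ii}\cdot\det\big(I+P(\widetilde H-z(w))^{-1}\big),
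\end{equation}
where $x_j^n:=nh(\lambda_j-E)$, listed by increasing modulus.

\emph{Step 1: the eigenvalues.} Let $\bc_n(w):=(h/(x_j^n-w))_{j\le n}$. The sum of this sequence is $m_n(z(w))$. Lemma \ref{lem:loop} gives $\E\#\{j:|x^n_j|\le R\}\le CR$ for $R\ge1$, so
\begin{equation}\label{eq:tail}
\E\sum_{|x_j^n|>R}|x_j^n|^{-3/2}\le CR^{-1/2}.
\end{equation}
Together with Theorem \ref{thm:beyy}, this shows that the $\ell^{3/2}$ components of the $\bc_n(w)$ converge jointly in distribution to those of $\bc(w)$. For the sums, write
\[
m_n(z(w))=m_n(z(\ii Y))+h\sum_j\Big(\frac1{x_j^n-w}-\frac1{x_j^n-\ii Y}\Big).
\]
The series converges jointly with the points, by \eqref{eq:tail}. By Lemma \ref{lem:loop}, $m_n(z(\ii Y))\to m$ in probability as $n\to\infty$ and then $Y\to\infty$. By \eqref{eq:count}, the last component of $\bc(\ii Y)$ also tends to $m$. Hence $\bc_n(w)\to\bc(w)$ in distribution in $\cB$, jointly in $w$. With $a_j:=(\ii-w)/(x_j^n-\ii)$, the product in \eqref{eq:factor} equals
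\[
e^{(\ii-w)m_n(z(\ii))/h}\prod_j(1+a_j)e^{-a_j}.
\]
It therefore converges, jointly with the above, to $e^{\kappa(\ii-w)/h}\Theta(w)/\Theta(\ii)$.

\emph{Step 2: removing the eigenvalues outside $J$.} Put $\theta:=\musc(J)$ and
\[
\phi:=\frac{\mathbf 1_J}\theta,\qquad f_w(x):=\frac{\mathbf 1_{\R\setminus J}(x)}{x-z(w)}-\kappa\phi(x).
\]
Both $\phi$ and $f_w-(x-E-\ii\eta_0)^{-1}$ are bumps. The principal value of $\int(x-E)^{-1}d\musc$ is $\kappa$, so $\int f_w\,d\musc=O(\ell^{-1})$. Since $f_w$ is constant on $J$,
\[
(\widetilde H-z(w))^{-1}=f_w+UV\diag(d)V^*U^*,\qquad d_j:=\frac1{\lambda_j-z(w)}+\frac\kappa\theta\quad(j\le L).
\]
Consequently
\begin{equation}\label{eq:reduce}
\det\big(I+P(\widetilde H-z(w))^{-1}\big)=\det(I+Pf_w)\,Z_{X^{\mathrm H}(B_w)}(c_w),
\end{equation}
where $B_w:=\theta^{-1}U^*(I+Pf_w)^{-1}PU$ and $c_w:=\theta d/L$.

Apply Corollary \ref{cor:neumann} with $T=P$ and $f=f_w$. Lemma \ref{lem:meso} bounds $\tr\sK$ and $\tr\sK^2$ by $\prec\ell^{-1/4}$, and $\sum_{k\ge3}|\tr\sK^k|\prec\ell^{-1/8}$ by the corollary. Hence $\det(I+Pf_w)=\det(I+\sK)\to1$ in probability.

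Let $B:=\theta^{-1}U^*PU$ and $N:=\omega^{1/2}P\omega^{1/2}$, so that $\|\sK N\|_2\prec\ell^{-1/8}$. We have
\[
\omega^{1/2}\big((I+Pf_w)^{-1}P-P\big)\omega^{1/2}=-(I+\sK)^{-1}\sK N=-\sK N+\sK(I+\sK)^{-1}\sK N.
\]
Since $\phi\le C\omega$, the middle expression gives $\|B_w-B\|_2\prec\ell^{-1/8}$. The last one gives
\[
|\tr(B_w-B)|\le|\tr(\phi Pf_wP)|+C\|\sK\|_2\|(I+\sK)^{-1}\|\|\sK N\|_2\prec\ell^{-1/8}.
\]
Thus $\nn{B_w-B}\to0$ in probability.

\emph{Step 3: the limit.} We have $UU^*/\theta=\phi$ and $\int\phi\,d\musc=1$, and $U$ is real when $\beta=1$. By Lemma \ref{lem:meso}, the trace of each word in $B$ differs from the trace of the same word in $P$ by $\prec\ell^{-1/4}$. In particular $\nn B\le K+1$ with probability tending to one. The same lemma, with $k=1$ and $A_1=I/n$, gives $L/(n\theta)\to1$ and $\av{f_w}\to0$. Now
\[
(c_w)_j=\frac{n\theta}L\cdot\frac h{x_j^n-w}+\frac\kappa L,\qquad\sum_{j\le L}(c_w)_j=\frac{n\theta}L\big(m_n(z(w))-\av{f_w}\big).
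\]
With \eqref{eq:tail}, this shows that $\|c_w-\bc_n(w)\|\to0$ in probability.

Condition on $\widehat H$, so that only $V$ is random. By Lemma \ref{lem:arrays}(ii) we may replace $B_w$ by $B$ in \eqref{eq:reduce}. Lemma \ref{lem:arrays}(iii) gives the conditional limit along any sequence on which $c_w$ and the traces of words in $B$ converge. The limits of these traces are deterministic. Step 1 and the extended continuous mapping theorem complete the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:univ}}\label{sec:univ}

We remove the Gaussian component by a Green function comparison along the flow $H_t$, as in \cite{BY}, applied to a regularized determinant. Put $M(w):=nh(H+P-E)-w$, and for $\eta\ge0$ let
\[
\Phi_\eta(w):=\tfrac12\log\det\big(M(w)^*M(w)+\eta^2\big)-\log|\det(nh(H-E)-\ii)|.
\]
Thus $\Phi_0=\log|\Xi_n|$. A hat indicates that $H$ is replaced by $\widehat H$.

\begin{lemma}\label{lem:gft}
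Fix $w_1,\dots,w_p\in\C$ and $\eta_1,\dots,\eta_p>0$. Let $F:\R^p\to\R$ have bounded derivatives up to order three. Then, uniformly for $\nn P\le K$,
\[
\E F\big((\Phi_{\eta_a}(w_a))_a\big)-\E F\big((\widehat\Phi_{\eta_a}(w_a))_a\big)\longrightarrow0.
\]
\end{lemma}
\begin{proof}
Fix $w$, and consider the Hermitian matrix
\[
\mathbf H:=\begin{pmatrix}0&H+P-z(w)\\(H+P-z(w))^*&0\end{pmatrix}.
\]
We claim that the entries of $(\mathbf H-\ii\eta/(nh))^{-1}$ are $\prec1$ for each fixed $\eta>0$. By \eqref{eq:mono}, it suffices to prove this for $\mathbf G:=(\mathbf H-\ii\eta_0)^{-1}$, for every small $\tau$.

A fixed $2\times2$ block rotation turns $\mathbf H$ into $\diag(H-E,E-H)+\mathbf P$. Here $\mathbf P$ is Hermitian and deterministic, and its blocks satisfy $\nn\cdot\le C$. Put
\[
\mathbf G_0:=\diag\big(G(E+\ii\eta_0),-G(E-\ii\eta_0)\big),\quad\mathbf M:=\diag(mI,-\overline mI),\quad\mathbf f:=\mathbf G_0-\mathbf M.
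\]
The matrix $\mathbf M$ is unitary, and $\mathbf M^{-1}+\mathbf P$ has imaginary part $-hI$. Hence $\|(I+\mathbf{PM})^{-1}\|\le1/h$, whatever the spectrum of $P$. The matrix $\mathbf T:=(I+\mathbf{PM})^{-1}\mathbf P$ equals $\mathbf P-\mathbf{PMT}$, so its blocks also satisfy $\nn\cdot\le C$. The resolvent identity gives
\[
\mathbf G=\mathbf G_0-\mathbf G_0(I+\mathbf{Tf})^{-1}\mathbf T\mathbf G_0.
\]
By Corollary \ref{cor:neumann}, $\|\omega^{1/2}(I+\mathbf{Tf})^{-1}\mathbf T\omega^{1/2}\|\prec1$. Moreover $|\mathbf G_0|\le C\omega$, and the diagonal entries of $\omega(H)$ are $\prec1$ by \eqref{eq:ll}. This proves the claim. It holds uniformly for the matrices $H_t$.

Up to a constant, the first term of $\Phi_\eta(w)$ is $\frac12\log|\det(\mathbf H-\ii\eta/(nh))|$. The second is of the same form, with $P=0$, $w=0$ and $\eta=1$. Their derivatives in an entry of $H$ are polynomials in the corresponding resolvent entries. So, with $F$ viewed as a function of the variables $\xi_\iota$, we have $\partial_\iota^3F\prec n^{-3/2}$. There is also a deterministic polynomial bound on this derivative. The law of $H_t$ is that of the Ornstein--Uhlenbeck flow started at $H$, so \eqref{eq:stein} gives
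\[
\frac d{dt}\E F(H_t)=\frac12\sum_\iota\E\big(\partial_\iota^2F-\xi_\iota\partial_\iota F\big)=O(n^{1/2+\eps}).
\]
Since $t_0=O(n^{-3/4})$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:zeros}
Under the assumptions of Lemma \ref{lem:gauss}, the process $\cX_n(P_n,E_n)$ of the original matrix $H$ converges in distribution. The limit depends only on $\beta$, $E$ and the limiting traces of words in $P_n$. If $P_n=P\oplus0$ for a fixed matrix $P$, the limit is $\cL_\beta(P,E)$.
\end{lemma}
\begin{proof}
Fix $w\notin\R$. We first show that $\|\widehat M(w)^{-1}\|_2$ is tight. By Lemmas \ref{lem:gauss} and \ref{lem:nonzero}, $1/\widehat\Xi_n(w)$ is tight. By Lemma \ref{lem:gauss} and a subsequence argument, $\widehat\Xi_n(w)$ is tight uniformly over all perturbations with $\nn\cdot\le K+3$. Let $g,g'$ be independent standard Gaussian vectors in $\C^n$. Adding $gg'^*/n$ to $P_n$ gives such a perturbation with probability tending to one, and it multiplies $\widehat\Xi_n(w)$ by $1+hg'^*\widehat M(w)^{-1}g$. Hence $g'^*\widehat M(w)^{-1}g$ is tight. For any fixed matrix $A$, the Paley--Zygmund inequality gives $\Prob(|g'^*Ag|\ge\|A\|_2/2)\ge c$ for an absolute constant $c>0$. So $\|\widehat M(w)^{-1}\|_2$ is tight.

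If $\sigma_i$ are the singular values of $M(w)$, then
\begin{equation}\label{eq:reg}
0\le\Phi_\eta-\Phi_0\le\frac{\eta^2}2\|M(w)^{-1}\|_2^2,\qquad\Phi_{2\eta}-\Phi_\eta=\frac12\sum_i\log\Big(1+\frac{3\eta^2}{\sigma_i^2+\eta^2}\Big).
\end{equation}
The first bound, applied to $\widehat H$, shows that $\widehat\Phi_{2\eta}-\widehat\Phi_\eta\to0$ in probability as $n\to\infty$ and then $\eta\to0$. By Lemma \ref{lem:gft}, the same holds for $\Phi_{2\eta}-\Phi_\eta$. When this quantity is less than $\frac12\log\frac52$, every $\sigma_i$ exceeds $\eta$, and then $\eta^2\|M(w)^{-1}\|_2^2\le C(\Phi_{2\eta}-\Phi_\eta)$. We conclude that $\|M(w)^{-1}\|_2$ is tight too. By \eqref{eq:reg} and Lemmas \ref{lem:gft} and \ref{lem:gauss}, the finite-dimensional distributions of $\log|\Xi_n|$ on $\C\setminus\R$ converge to those of $\log|\Xi|$.

The inequality $\log|\det(I+A)|\le\Re\tr A+\frac12\|A\|_2^2$ gives, for all $u\in\C$,
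\begin{equation}\label{eq:carleman}
\log|\Xi_n(\ii+u)|\le\log|\Xi_n(\ii)|-\Re\big(u\tr M(\ii)^{-1}\big)+\tfrac12|u|^2\|M(\ii)^{-1}\|_2^2.
\end{equation}
For $u=\pm\frac12$ and $u=\pm\frac\ii2$, the left side is tight. This shows that $\tr M(\ii)^{-1}$ is tight. Then \eqref{eq:carleman} and Montel's theorem show that $\Xi_n$ is tight in the space of entire functions.

The modulus of any limit point has the same finite-dimensional distributions as $|\Xi|$ on $\C\setminus\R$. In particular, it is almost surely not identically zero. The zeros of an entire function are determined by its modulus on a countable dense set, so Hurwitz's theorem gives the first two claims. If $P_n=P\oplus0$, then $X$ has the law of $X^{\mathrm G}(P)$. By Lemma \ref{lem:nonzero}, $\Xi$ is then the function \eqref{eq:limit} times a zero-free factor. This gives the last claim, and shows that \eqref{eq:limit} is almost surely nonzero.
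\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Suppose the difference stays bounded away from zero along some sequence $(P_n,E_n)$. After passing to a subsequence, $P_n$ converges in words and $E_n$ converges. By Lemma \ref{lem:zeros}, $\cX_n(P_n,E_n)$ converges to some process $\cX$. By the last part of that lemma, we can choose increasing $N_n$ so that $\E F(\int f\,d\,\cdot)$ differs by at most $1/n$ between $\cX_{N_n}(P_n\oplus0,E_n)$ and $\cL_\beta(P_n,E_n)$. Padding with zeros does not change traces of words, so $\cX_{N_n}(P_n\oplus0,E_n)$ also converges to $\cX$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:det}}\label{sec:det}

In this section $\beta=2$. We realize $\cL_2(P,E)$ as the limit of a multiplicative model, following the correspondence between resonances and random contractions described in \cite{FS2}. We then make that model exactly solvable by randomizing its singular values.

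Put $N_0:=I-E\Re P+PP^*=(P+\kappa)(P+\kappa)^*+h^2I$. Then
\begin{equation}\label{eq:AB}
(I+mP)(I+mP)^*=N_0-2h\Im P,\qquad(I+\overline mP)(I+\overline mP)^*=N_0+2h\Im P.
\end{equation}
Since $N_0$ is positive definite and both matrices are positive semidefinite, the eigenvalues $\alpha_a$ of $2hN_0^{-1}\Im P$ lie in $[-1,1]$.

We use the following standard fact. If kernels converge locally uniformly and reference measures converge vaguely, then the determinantal processes converge, and the limit is determinantal. This follows from the Fredholm expansion of the Laplace functional and Hadamard's inequality. The law of $\cL_2(P,E)$ is continuous in $P$ by Hurwitz's theorem. We may therefore assume that $\Im P$, $I+mP$ and $I+\overline mP$ are invertible, so that $0<|\alpha_a|<1$. Put
\[
R:=(I+\overline mP)^{-1}(I+mP).
\]
By \eqref{eq:AB}, the squared singular values of $R$ are $(1-\alpha_a)/(1+\alpha_a)$.

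For an $N\times N$ matrix $Y$, let $\mathcal Y(Y)$ be the point process of those $w$ for which $e^{2\ii w/N}$ is an eigenvalue of $Y$.

\begin{lemma}\label{lem:unitary}
Let $U$ be Haar distributed on $U(N)$. Let $R_N$ be $r\times r$ matrices whose singular values converge to those of $R$. Then $\mathcal Y((R_N\oplus I)U)$ converges in distribution to $\cL_2(P,E)$.
\end{lemma}
\begin{proof}
By invariance of Haar measure, the law of the eigenvalues depends only on the singular values of $R_N$. So we may assume $R_N\to R$. Write the eigenvalues of $U$ as $e^{2\ii x_j/N}$, with $|x_j|\le\pi N/2$, and let $g_j$ consist of the first $r$ coordinates of the $j$th unit eigenvector, multiplied by $\sqrt N$. The upper left $r\times r$ block of $U(U-e^{2\ii w/N})^{-1}$ is $\frac12(I-\ii Q_N(w))$, where
\[
Q_N(w):=\frac1N\sum_j\cot\Big(\frac{x_j-w}N\Big)g_jg_j^*.
\]
Hence
\[
\det\big((R_N\oplus I)U-e^{2\ii w/N}\big)=\det(U-e^{2\ii w/N})\det\Big(\frac{R_N+I}2-\ii\,\frac{R_N-I}2\,Q_N(w)\Big).
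\]
The points $x_j$ converge to $\mathrm{Sine}_2$, and the $g_j$, which are independent of the points, converge to independent standard Gaussian vectors.

The contribution to $Q_N$ of the points with $|x_j|>M$ tends to zero in $L^2$ as $M\to\infty$, uniformly in $N$ and locally uniformly in $w$. To see this, note that $\E\|\sum_ja_j(g_jg_j^*-I)\|_2^2\le C\sum_j|a_j|^2$ for deterministic $a_j$. The remaining scalar sum has mean $O(|w|/M)$, because the cotangent is odd. Its standard deviation is $O(M^{-1}\log M)$, by integration by parts and the logarithmic number variance of the circular unitary ensemble. Cauchy's formula makes these bounds locally uniform in $w$.

Thus, after clearing the poles in a disk, the second determinant converges in distribution to its analogue with $R$ and $Q$. Finally,
\[
\frac{R+I}2-\ii\,\frac{R-I}2\,Q=(I+\overline mP)^{-1}\big(I+P(\kappa I+hQ)\big),
\]
and the claim follows from Hurwitz's theorem.
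\end{proof}

Call a random matrix \emph{bi-invariant} if its law is unchanged by left and right multiplication by fixed unitary matrices. The next lemma is a form of the relation between eigenvalues and singular values found by Kieburg and K\"osters \cite{KK}.

\begin{lemma}\label{lem:QR}
Let $Y$ be a bi-invariant invertible $N\times N$ random matrix. Let $d_1,\dots,d_N>0$ be the diagonal of the triangular factor in its QR decomposition. Let $z_j:=d_je^{\ii\theta_j}$, with independent uniform phases. Then, for symmetric $\varphi\in C_c((\C\setminus\{0\})^N)$,
\[
\E\,\varphi(\lambda_1(Y),\dots,\lambda_N(Y))=C_N\,\E\Big[\varphi(z)\prod_{i<j}|z_i-z_j|^2\prod_jd_j^{-2(N-j)}\Big].
\]
\end{lemma}
\begin{proof}
Suppose first that $Y$ has a density $p$. Let $\mathcal I(d):=\int p(\diag(d)+T)\,dT$, where $T$ ranges over the strictly upper triangular matrices. By the Jacobian of the QR decomposition, $d$ has density proportional to $\mathcal I(d)\prod_jd_j^{2(N-j)+1}$. By the Jacobian of the Schur decomposition, the eigenvalues have density proportional to $\mathcal I(|z_1|,\dots,|z_N|)\prod_{i<j}|z_i-z_j|^2$; the phases are removed by left invariance. The constants depend only on $N$, and the formula follows. After averaging over the phases, both sides are expectations of bounded continuous functions of $Y$. The general case follows by adding a small complex Ginibre matrix to $Y$.
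\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Put $s_k:=2k/N-1$ for $0\le k<N$, and $q_a:=N(1-\alpha_a)/(2\alpha_a)$ for $1\le a\le r$. Then
\begin{equation}\label{eq:qa}
q_a+k=\frac N{2\alpha_a}(1+\alpha_as_k).
\end{equation}
Let $g$ be a standard Gaussian vector in $\C^N$, let $U_a$ be Haar distributed, and let $\Gamma(q)$ be a gamma variable of shape $q$, all independent. Define
\[
Y_a:=U_a\Big(I-\frac{gg^*}{\|g\|^2+\Gamma(q_a)}\Big)^{1/2}\quad\text{or}\quad Y_a:=U_a\Big(I+\frac{gg^*}{\Gamma(1-N-q_a)}\Big)^{1/2},
\]
according as $\alpha_a>0$ or $\alpha_a<0$. These matrices are bi-invariant. They are modelled on the truncated unitary matrices of \cite{ZS}, whose products were studied in \cite{ABKN}.

The leading $j\times j$ minor of $Y_a^*Y_a$ is the product of the squares of the first $j$ diagonal entries $d_{a,1},\dots,d_{a,j}$ of the triangular factor. Each $d_{a,j}^2$ is therefore a ratio of consecutive partial sums of independent gamma variables. These ratios are independent. If $\alpha_a>0$ then $d_{a,j}^2$ is $\mathrm{Beta}(q_a+N-j,1)$, and if $\alpha_a<0$ then $d_{a,j}^{-2}$ is $\mathrm{Beta}(-q_a-N+j,1)$. In both cases we can write
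\begin{equation}\label{eq:daj}
d_{a,j}^2=\exp\big(-\se_{a,j}/(q_a+N-j)\big).
\end{equation}

Take the $Y_a$ independent, and let $Y:=Y_1\cdots Y_r$. Each factor has one singular value different from $1$, and its square tends in probability to $(1-\alpha_a)/(1+\alpha_a)$. By bi-invariance, $Y$ is distributed as a Haar matrix times the product of the $r$ square roots above. The $r$ independent vectors $g$ are asymptotically orthogonal. So $Y$ has $N-r$ singular values equal to $1$, and the other $r$ converge in probability to those of $R$. By Lemma \ref{lem:unitary}, $\mathcal Y(Y)$ converges to $\cL_2(P,E)$.

On the other hand, for a product of independent bi-invariant matrices, the diagonals of the triangular factors multiply in law. Thus the diagonal entries $d_j$ for $Y$ are independent. By \eqref{eq:qa} and \eqref{eq:daj}, with $k=N-j$,
\[
y_j:=-\frac N2\log d_j\overset{d}=\frac12\sum_a\frac{\alpha_a\se_a}{1+\alpha_as_k},\qquad\text{which has law}\quad\Psi(s_k)e^{-2s_ky}\nu(dy).
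\]
Also $d_j^{-2k}=e^{2(s_k+1)y_j}$. Write the eigenvalues of $Y$ as $e^{2\ii w_j/N}$, with $w_j=x_j+\ii y_j$ and $|x_j|\le\pi N/2$. By Lemma \ref{lem:QR}, their joint law is proportional to
\[
\prod_{i<j}|e^{2\ii w_i/N}-e^{2\ii w_j/N}|^2\prod_je^{2y_j}dx_j\,\nu(dy_j)=\big|\det(e^{\ii s_kw_j})_{k,j}\big|^2\prod_jdx_j\,\nu(dy_j).
\]
The functions $e^{\ii s_kw}$ are orthogonal for $dx\,\nu(dy)$ on this strip, with squared norms $\pi N/\Psi(s_k)$. So the $w_j$ form a determinantal process with kernel
\[
\frac1{\pi N}\sum_{k=0}^{N-1}\Psi(s_k)e^{\ii s_k(w-\overline{w'})}.
\]
This Riemann sum converges locally uniformly to \eqref{eq:kernel}.
\end{proof}

\section{Proof of Corollaries \ref{cor:class} and \ref{cor:dist}}\label{sec:cor}

Since $N_0\ge h^2I$ and $\|N_0-I\|_2\le C$, the parameters of any $P$ with $\nn P\le K$ satisfy
\begin{equation}\label{eq:alphabound}
\sum_j\alpha_j^2\le\frac{4K^2}{h^2},\qquad\Big|\sum_j\alpha_j\Big|=2h\big|\tr\Im P+\tr(N_0^{-1}(I-N_0)\Im P)\big|\le C.
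\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Order the parameters $\alpha_j^{(n)}$ of $(P_n,E_n)$ by decreasing modulus. By \eqref{eq:alphabound}, every subsequence has a further subsequence along which
\[
\alpha_j^{(n)}\to\alpha_j\ \text{ for each }j,\qquad\sum_j\alpha_j^{(n)}\to b,\qquad\sum_j(\alpha_j^{(n)})^2\to\sigma^2+\sum_j\alpha_j^2.
\]
Then $\Psi_n$ converges locally uniformly to the function $\Psi$ in \eqref{eq:LP}. Hence $\nu_n\to\nu$ weakly, and the determinantal processes converge. Theorems \ref{thm:univ} and \ref{thm:det} give the first assertion.

For the converse, form a list of $n$ numbers as follows. Take the first $\lfloor n^{1/4}\rfloor$ of the $\alpha_j$. Add $\lfloor n/4\rfloor$ pairs $\pm\sigma/\sqrt{n/2}$. Fill the remaining places with equal numbers, chosen so that the total is $b$; these are $O(n^{-7/8})$. The corresponding $\Psi_n$ converge to $\Psi$. For each entry $\alpha$, choose $p\in[-1,1]$ with $2p/(1+p^2)=\alpha$, and let $P_n$ be diagonal with entries $\ii p$. Since $|p-\alpha/2|\le|\alpha|^3$, the norms $\nn{P_n}$ are bounded. At $E=0$, the parameters of $P_n$ are the chosen list.
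\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dist}]
Let $\mu_n$ and $\bar\mu_n$ be the random and the deterministic probability measure in the statement. Suppose first that $f\ge0$ has compact support in $(-2,2)\times\R$. Take $\phi\in C_c(\R)$ with $\phi\ge0$ and $\int\phi=1$, and put
\[
S(E):=\frac hM\int\phi\Big(\frac{\Re w}M\Big)f\Big(E,\frac{\Im w}h\Big)\,d\cX_n(P_n,E)(w).
\]
For fixed $M$, uniform continuity gives $\int S(E)\,dE=\int f\,d\mu_n+o(1)$.

Replace $\cX_n$ by $\cL_2(P_n,E)$ in $S(E)$. By Theorem \ref{thm:det}, the resulting variable has variance $O(1/M)$ and mean
\[
\bar S(E):=\frac h\pi\cdot\frac12\int_{-1}^1\int f(E,y/h)\,\Psi(s)e^{-2sy}\,\nu(dy)\,ds.
\]
We have $\int\bar S(E)\,dE=\int f\,d\bar\mu_n$. The test functions defining $S(E)$ form a compact family, and the processes are tight. So Theorem \ref{thm:univ} gives $\E(\bar S(E)-S(E))_+\le CM^{-1/2}+o(1)$, uniformly in $E$. Integrating over $E$ and letting $M\to\infty$, we find that
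\begin{equation}\label{eq:lower}
\int f\,d\mu_n\ge\int f\,d\bar\mu_n-o(1)\quad\text{in probability.}
\end{equation}
By \eqref{eq:alphabound}, the measures $\bar\mu_n$ are tight on $(-2,2)\times\R$. Given a continuous $f$ with $0\le f\le1$, apply \eqref{eq:lower} to $\chi f$ and to $\chi(1-f)$, where $\chi$ is a cutoff with $\int\chi\,d\bar\mu_n\ge1-\eps$. Both measures have total mass one, so the two lower bounds give the result.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:loop}}\label{app:loop}

Put $\chi:=2/\beta-1$. The covariance of the entries of $H$ gives
\begin{equation}\label{eq:contract}
\begin{aligned}
\sum_\iota\tr(\sE_\iota A\sE_\iota B)&=n\av A\av B+\chi\av{A^{\mathrm T}B},\\
\sum_\iota\tr(\sE_\iota A)\tr(\sE_\iota B)&=\av{AB}+\chi\av{A^{\mathrm T}B}.
\end{aligned}
\end{equation}
When $\chi\neq0$, the resolvent is a symmetric matrix. Write $G=G(z)$, $s=\av G$ and $p:=1+zs+s^2=\av{HG}+s^2$.

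By \eqref{eq:ll} and \eqref{eq:mono}, the entries of $G$ are $\prec1$. The identity $GG^*=\Im G/\eta$ then shows that the entries of $G^2/n$ are $\prec1$. Thus $\partial_\iota^2(\av{\sE_\iota G}\phi)\prec n^{-5/2}$ for $\phi=1$ and for $\phi=\bar p$. From \eqref{eq:stein} and \eqref{eq:contract} we obtain
\begin{align*}
\E p&=-\frac\chi n\E\av{G^2}+O(n^{-1/2+\eps}),\\
\E|p|^2&=-\frac\chi n\E\big[\av{G^2}\bar p\big]-\frac{1+\chi}{n^2}\E\big[\overline{(z+2s)}\,\av{GG^{*2}}\big]+O(n^{-1/2+\eps}).
\end{align*}
We have $|\av{G^2}|\le|s|/\eta$, $|\av{GG^{*2}}|\le|s|/\eta^2$ and $|s|^2\le C(1+|p|)$. Hence
\[
\E|p|^2\le\frac{\E|s||p|}{n\eta}+\frac{C\,\E(1+|p|)}{(n\eta)^2}+O(n^{-1/2+\eps}).
\]
Since $n\eta\ge1$, Young's inequality gives $\E|p|^2\le C(n\eta)^{-2}+O(n^{-1/2+\eps})$. Now $p=(s-\msc)(s-1/\msc)$, and $\Im(s-1/\msc)$ is bounded below by a positive constant. This proves the first bound.

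For the second, write $p=(\msc-1/\msc)(s-\msc)+(s-\msc)^2$. By \eqref{eq:ll}, \eqref{eq:mono} and Cauchy's formula, $s-\msc\prec(n\eta)^{-1}$ and $\av{G^2}/n\prec n^{-1}+(n\eta)^{-2}$. Inserting these in the formula for $\E p$ completes the proof.

\section{Proof of Lemma \ref{lem:rotate}}\label{app:rotate}

Given $H$, the matrix $\widehat H$ has density
\[
p(\widehat H)\propto\exp\Big(-\frac{\beta n}{4\gamma}\tr\big(\widehat H-\sqrt{1-\gamma}\,H\big)^2\Big).
\]
Under Lebesgue measure, the eigenbasis is Haar distributed given the eigenvalues. So the random map $\widehat H\mapsto\widetilde H$ is reversible with respect to Lebesgue measure, and the conditional density of $\widetilde H$ is obtained by averaging $p$ over the rotation. The total variation distance is therefore at most $\E(1-p(\widetilde H)/p(\widehat H))_+$. It suffices to show that $\log(p(\widetilde H)/p(\widehat H))\to0$ in probability.

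Put $D:=\widetilde H-\widehat H$, $\Pi:=UU^*$ and $Y:=\cG-\sqrt\gamma\,EI$. Then $\tr D=0$ and $D=\Pi D\Pi$. Also $\|D\|_2\le2\eta_0\sqrt L\le C\ell^{3/2}/n$ with probability tending to one. On that event,
\begin{equation}\label{eq:ratio}
\Big|\log\frac{p(\widetilde H)}{p(\widehat H)}\Big|=\frac{\beta n}{4\gamma}\big|2\sqrt\gamma\tr(YD)+\tr D^2\big|\le\frac{C\ell^{3/2}}{\sqrt\gamma}\|\Pi Y\Pi\|_2+\frac{C\ell^3}{n\gamma}.
\end{equation}
We claim that
\begin{equation}\label{eq:block}
\E\|\Pi Y\Pi\|_2^2\le n^{-5/6+\eps}.
\end{equation}
Since $\ell=n^{1/50}$ and $\gamma=n^{-3/4}$, the right side of \eqref{eq:ratio} is then $O(n^{3/100-1/24+\eps})$ in expectation, which proves the lemma.

To prove \eqref{eq:block}, let $\eta:=n^{-11/12}$ and let $G$ be the resolvent of $\widehat H$ at $E+\ii\eta$. Since $\Pi\le2\eta\Im G$, we have $\|\Pi Y\Pi\|_2^2\le4\eta^2\tr(Y\Im G\,Y\Im G)$. It is therefore enough to show that
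\begin{equation}\label{eq:goal}
|\E\tr(YG_1YG_2)|\le n^\eps\Big(n+\frac\gamma{n\eta^3}\Big)\qquad\text{for }G_1,G_2\in\{G,G^*\}.
\end{equation}

Put $s_i:=\av{G_i}$ and $a:=s_1+s_2+E$. We integrate by parts in the Gaussian coordinates of $\cG$, using $\partial_\iota G_i=-\sqrt\gamma\,G_i\sE_\iota G_i$ and \eqref{eq:contract}. Doing so for the first factor $Y$ gives
\[
\E\tr(YG_1YG_2)=\E\big[ns_1s_2+\chi\av{G_1G_2}\big]-\sqrt\gamma\,\E\tr\Big(Y\Big(a+\frac\chi n(G_1+G_2)\Big)G_1G_2\Big).
\]
The first expectation is $O(n^{1+\eps})$. Integrating by parts in the remaining factor $Y$, we find that the last term, including its sign, equals
\begin{multline*}
\gamma\,\E\Big[na^2\av{G_1G_2}+2\chi a\av{(G_1+G_2)G_1G_2}\\
+\chi\big(\av{G_1^2}+\av{G_2^2}\big)\av{G_1G_2}+O\big(n^{-1}\av{|G|^4}\big)\Big].
\end{multline*}
We must show that this expectation is $O(n^\eps/(n\eta^3))$. By \eqref{eq:ll} and Cauchy's formula,
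\[
\av{|G|^k}\prec\eta^{1-k},\qquad\av{G^k}\prec\frac1{n\eta^k}\qquad(k\ge2).
\]
These bounds take care of the third and fourth terms.

If $G_2=G_1^*$, then $a=2\Re s_1+E\prec(n\eta)^{-1}$, because $2\Re m=-E$. This bounds the first two terms.

If $G_1=G_2$, then $a\prec1$, and the bound on $\av{G^3}$ handles the second term. In the first term, $a^2$ differs from a bounded deterministic number by $\prec(n\eta)^{-1}$, and this error contributes $\prec(n\eta^3)^{-1}$. It remains to bound $n|\E\av{G^2}|$. By the second part of Lemma \ref{lem:loop} and Cauchy's formula,
\[
n|\E\av{G^2}|\le Cn+\frac{n^{1+\eps}}\eta\Big(\frac1{(n\eta)^2}+n^{-1/2}\Big)\le\frac{Cn^\eps}{n\eta^3}.
\]
This proves \eqref{eq:goal}, and hence \eqref{eq:block}.

\end{document}
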